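\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}
\title[Invariants of small quantum groups]{On the invariants of small quantum groups in Weyl modules}
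\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum group, Weyl module, lattice $W$-algebra, flag variety}
\subjclass[2020]{17B37, 20G42, 14M15}

\begin{abstract}
At a root of unity of odd order greater than the Coxeter number, the invariants of the small quantum group in a Weyl module form a representation of the complex group $G$. We find the smallest Weyl module in which a given irreducible $G$-module occurs, and reduce all its multiplicities to a Levi subalgebra. As a consequence, we determine which $G$-modules occur in the centralizer of the small quantum group of $\mathfrak{sl}_n$ on each tensor power of the vector representation.
\end{abstract}
\maketitle

\section{Introduction}
The small quantum group $\su$ is a finite-dimensional Hopf subalgebra of Lusztig's quantum group $U$ at a root of unity \cite{L}. By the quantum Frobenius map, the invariants $M^{\su}$ of a $U$-module $M$ carry an action of the complex semisimple group $G$. This hidden symmetry plays a role in the cohomology of $\su$ \cite{ABG,GK}, in the invariant theory of Frobenius kernels \cite{RSV}, and in logarithmic conformal field theory. In the last setting, Gainutdinov, Saleur and Tipunin \cite{GST} proposed the centralizer of $\su$ on a spin chain as a lattice version of the triplet $W$-algebra, and studied it for $\mathfrak{sl}_2$.

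For dual Weyl modules the invariants are known \cite{AJ,GK}. For Weyl modules and tilting modules they are known in rank one, and for highest weights above the Steinberg weight, where the socle is simple \cite{A1,AK}. For the other highest weights, the equivalence of \cite{ABG} turns the problem into one on the cohomology of antidominant line bundles on the Springer resolution, which lives in many degrees. To our knowledge, two basic questions have remained open in higher rank. Where does a given irreducible $G$-module first appear? Which ones appear in the centralizer of $\su$ on a spin chain of given length? This paper answers the first question in all types, and the second for the vector representation of $\mathfrak{sl}_n$.

Let $\g$ be a complex semisimple Lie algebra with root system $\Phi$, and let $G$ be the simply connected group. Let $X_+$ be the set of dominant weights and $V_\lambda$ the irreducible $G$-module with highest weight $\lambda$. The order $\ell$ of the root of unity is odd, greater than the Coxeter number of each simple factor, and prime to $3$ if there is a factor $G_2$. We write $\Delta(\mu)$ and $T(\mu)$ for the Weyl module and the indecomposable tilting module of $U$, and $V_\lambda^{[1]}$ for the Frobenius twist of $V_\lambda$. For $\lambda\in X_+$, let $\Phi_\lambda$ be the set of roots orthogonal to $\lambda$, and put
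\begin{equation}\label{eq:sharp}
\sigma_\lambda=\sum_{\beta\in\Phi^+\setminus\Phi_\lambda}\beta,\qquad
\lambda^\sharp=\ell\lambda+(\ell-1)\sigma_\lambda,\qquad
\hat\lambda=\ell\lambda+2(\ell-1)\rho .
\end{equation}
Let $U_\lambda\subseteq U$ be the quantum group of $\Phi_\lambda$, and $\Delta_\lambda(\mu)$ its Weyl module whose highest weight is the restriction of $\mu$.

\begin{mthm}
Let $\lambda,\mu\in X_+$.
\begin{enumerate}
\item\label{m1} Up to a scalar, there is exactly one embedding $\iota_\lambda\colon V_\lambda^{[1]}\hookrightarrow\Delta(\lambda^\sharp)$.
\item\label{m2} If $V_\lambda$ occurs in $\Delta(\mu)^{\su}$, then $\lambda^\sharp\leq\mu\leq\hat\lambda$. In particular, $\mu\in\lambda^\sharp+\Z\Phi_\lambda$.
\item\label{m3} If $\mu\in\lambda^\sharp+\Z\Phi_\lambda$, then
\[
\Hom_{U_\lambda}(\C,\Delta_\lambda(\mu))\simeq\Hom_U(\Delta(\lambda^\sharp),\Delta(\mu))\simeq\Hom_G(V_\lambda,\Delta(\mu)^{\su}),
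\]
where the second isomorphism is composition with $\iota_\lambda$.
\end{enumerate}
\end{mthm}
In particular, if $\lambda$ is regular, then $V_\lambda^{[1]}$ lies in the socle of exactly one Weyl module, namely $\Delta(\hat\lambda)$. The upper bound in \eqref{m2} is standard. The new point is the lower bound, which holds however close $\lambda$ and $\mu$ are to the walls.

The next two statements are consequences of the Main Theorem.

\begin{thm}\label{thm:tilt}
Let $\lambda\in X_+$, and let $M$ be a $U$-module with a Weyl filtration. Then
\[
\dim\Hom_G(V_\lambda,M^{\su})\leq\sum_{\lambda^\sharp\leq\mu\leq\hat\lambda}(M:\Delta(\mu))\dim\Hom_{U_\lambda}(\C,\Delta_\lambda(\mu)).
\]
Hence $V_\lambda$ can occur in $M^{\su}$ only if $\lambda^\sharp$ is a weight of $M$. It occurs in $T(\lambda^\sharp)^{\su}$ with multiplicity one.
\end{thm}

\begin{thm}\label{thm:chain}
Let $\g=\mathfrak{sl}_n$ and let $V$ be the vector representation of $U$. Write $\lambda\in X_+$ as $(\lambda_1\geq\dots\geq\lambda_n)$ with $\sum_i\lambda_i=0$, and put
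\[
m_i=\ell\lambda_i+(\ell-1)\bigl(\#\{j\mid\lambda_j<\lambda_i\}-\#\{j\mid\lambda_j>\lambda_i\}\bigr).
\]
Then $V_\lambda$ occurs in $\End_{\su}(V^{\otimes k})$ if and only if all $m_i$ are integers and $2k\geq\sum_i|m_i|$.
\end{thm}

The lower bound comes from a statement on flag varieties. For $\kappa\in X_+$, let $\cL_\kappa$ be the line bundle of weight $w_0\kappa$ on the partial flag variety $Y_\kappa$ on which $\cL_\kappa^{-1}$ is ample, and let $n_\kappa=\dim Y_\kappa$. The Akizuki--Nakano theorem gives $H^q(Y_\kappa,\Omega^p\otimes\cL_\kappa)=0$ for $p+q<n_\kappa$. We consider the first total degree that it leaves:
\begin{equation}\label{eq:H}
\cH(\kappa)=\bigoplus_{p+q=n_\kappa}H^q(Y_\kappa,\Omega^p\otimes\cL_\kappa).
\end{equation}

\begin{thm}\label{thm:border}
If $V_\lambda$ occurs in $\cH(\kappa)$, then $\lambda+2\rho-\kappa\in\Z_{\geq0}\Phi_\lambda^+$.
\end{thm}

\begin{rmk}
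Twisted Dolbeault cohomology was computed for Grassmannians and quadrics by Snow \cite{Sn}, and vanishing results for general flag varieties are in \cite{P}. Outside the cominuscule case the bundles $\Omega^p$ are not completely reducible, and Bott's theorem gives only an upper bound for their cohomology.
\end{rmk}

\begin{rmk}
We do not give a closed formula for $\dim\Hom_{U_\lambda}(\C,\Delta_\lambda(\mu))$. For each Levi subalgebra only finitely many of these numbers are nonzero, and Proposition \ref{prop:dolb} bounds them independently of $\ell$. For a general tilting module we obtain only the bound of Theorem \ref{thm:tilt}, and not the exact multiplicities (see Question \ref{ques}).
\end{rmk}

Sections \ref{sec:pre1} and \ref{sec:pre2} collect the facts on flag varieties and on quantum groups that we use. The proofs occupy Section \ref{sec:proofs}. Theorem \ref{thm:border} is proved in Section \ref{sec:casimir}, it is connected with Weyl modules in Section \ref{sec:dolb}, and the remaining statements are deduced in Sections \ref{sec:kernel}--\ref{sec:cons}.

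The heart of the argument is the computation of the Casimir operator on $\cH(\kappa)$ in two ways. In total degree $n_\kappa$, harmonic forms are closed and coclosed for the whole Chern connection. So the Lie algebra acts on them through multiplication by the moment map, and this gives $(\lambda,\lambda+2\rho)\leq(\lambda,\kappa)$. Bott's theorem gives the opposite inequality. This step combines Kostant's formula for the action on a line bundle \cite{Ko} with the classical proof that Killing fields act trivially on harmonic forms; for holomorphic sections, compare Tuynman's formula \cite{Tu}. The passage from $U$ to the flag variety is the method of Andersen--Jantzen and Ginzburg--Kumar \cite{AJ,GK}, followed by a Koszul resolution of the kind used by Broer \cite{Br}.

\section{Preliminaries I}\label{sec:pre1}
\subsection{Notation}
Let $\fh$ be a Cartan subalgebra of $\g$, $\alpha_i$ the simple roots, $X$ the weight lattice and $\rho$ the half sum of the positive roots. Let $W$ be the Weyl group, $s_i$ the simple reflections, $|w|$ the length, $w_0$ the longest element and $N=|w_0|$. We fix an invariant form $(\cdot,\cdot)$ on $\g$ which is positive definite on $X$. We write $\nu\leq\nu'$ if $\nu'-\nu\in\Z_{\geq0}\Phi^+$. For $\lambda\in X_+$, let $W_\lambda$ be the Weyl group of $\Phi_\lambda$ and $\rho_\lambda$ the half sum of $\Phi_\lambda^+$. Then
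\[
\sigma_\lambda=2\rho-2\rho_\lambda,\qquad\hat\lambda-\lambda^\sharp=2(\ell-1)\rho_\lambda .
\]
We recall that the weights of $V_\rho$, with multiplicity, are the $\rho-\gamma$, where $\gamma$ runs over the sums of subsets of $\Phi^+$.

\subsection{Homogeneous bundles}
Let $B$ be the Borel subgroup whose Lie algebra $\fb=\fh\oplus\fn$ contains the negative root spaces. We use the same symbol for a $B$-module and its vector bundle on $G/B$. The line bundle of weight $\eta$ is $\cO(\eta)$, and the tangent bundle is $\cT=\g/\fb$.

Fix $\kappa\in X_+$ and put $\eta=w_0\kappa$. Let $P\supseteq B$ be the parabolic subgroup whose Levi roots are the roots orthogonal to $\eta$, and $\fn_P$ its nilradical. Then $Y_\kappa=G/P$ and $n_\kappa=|\Phi^+\setminus\Phi_\kappa|$. For the projection $\pi\colon G/B\to Y_\kappa$, we have $\pi^*\cL_\kappa=\cO(\eta)$ and $\pi^*\Omega^1=\fn_P$.

\begin{lemm}\label{lem:bott}
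If $V_\lambda$ occurs in $H^q(Y_\kappa,\Omega^p\otimes\cL_\kappa)$ for some $p,q$, then $\kappa\leq\lambda+2\rho$.
\end{lemm}
\begin{proof}
The cohomology does not change under $\pi^*$. The pullback has a filtration by line bundles $\cO(\eta-\gamma)$, with $\gamma$ a sum of distinct positive roots. By Bott's theorem, $\lambda+\rho\in W(\eta+\rho-\gamma)$ for one of them. As $\lambda+\rho$ is dominant and $\rho-\gamma$ is a weight of $V_\rho$, we get
$\lambda+\rho\geq w_0(\eta+\rho-\gamma)\geq\kappa-\rho$.
\end{proof}

\subsection{Harmonic forms}
Let $K\subset G$ be a maximal compact subgroup whose Lie algebra $\fk$ meets $\fh$ in a Cartan subalgebra $\mathfrak{t}$. Give $\cL_\kappa$ a $K$-invariant Hermitian metric, and let $D=D'+D''$ be its Chern connection. The curvature of $\cL_\kappa^{-1}$ defines a $K$-invariant K\"ahler metric on $Y_\kappa$. For this metric, the Akizuki--Nakano identity (\cite{AN}, \cite[Chapter VII]{De}) relates the Laplacians of $D''$ and $D'$ on $\cL_\kappa$-valued $(p,q)$-forms:
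\begin{equation}\label{eq:AN}
\square''=\square'+(n_\kappa-p-q).
\end{equation}
This gives the vanishing for $p+q<n_\kappa$. For $p+q=n_\kappa$, a $\square''$-harmonic form is also $\square'$-harmonic. Thus $\cH(\kappa)$ is identified, as a $K$-module, with a space of forms $\alpha$ satisfying
\begin{equation}\label{eq:closed}
D\alpha=0,\qquad D^*\alpha=0 .
\end{equation}

\begin{lemm}\label{lem:koszul}
The $G$-module $\bigoplus_{a+2b=t}H^a(G/B,S^b\cT\otimes\cO(\eta))$ is zero for $t<n_\kappa$. For $t=n_\kappa$, it is a subquotient of $\cH(\kappa)$.
\end{lemm}
\begin{proof}
The sequence $0\to\fb\to\g\to\cT\to0$ gives a resolution of $S^b\cT$ whose $j$-th term is $\Lambda^j\fb\otimes S^{b-j}\g$, where $0\leq j\leq b$. So $H^a(G/B,S^b\cT\otimes\cO(\eta))$ is a subquotient of
\[
\bigoplus_jH^{a+j}(G/B,\Lambda^j\fb\otimes\cO(\eta))\otimes S^{b-j}\g .
\]
The chain $\fn_P\subseteq\fn\subseteq\fb$ filters $\Lambda^j\fb$ by the bundles $\pi^*\Omega^p\otimes\Omega_\pi^r\otimes\Lambda^s\fh$ with $p+r+s=j$. Here $\Omega^r_\pi$ is the bundle of relative forms, and $\fh$ is trivial. The group $H^c(P/B,\Omega^r)$ is zero for $c\neq r$, and it is the trivial $P$-module $H^{2r}(P/B,\C)$ for $c=r$. Hence such a bundle contributes copies of $H^q(Y_\kappa,\Omega^p\otimes\cL_\kappa)\otimes S^{b-j}\g$ with $q=a+j-r$. Now
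\[
p+q=a+2j-2r-s\leq a+2b,
\]
with equality only if $j=b$ and $r=s=0$. By \eqref{eq:AN}, every contribution vanishes if $a+2b<n_\kappa$. If $a+2b=n_\kappa$, only one copy of $H^{a+b}(Y_\kappa,\Omega^b\otimes\cL_\kappa)$ remains.
\end{proof}

\section{Preliminaries II}\label{sec:pre2}
\subsection{Quantum groups}
Let $U$ be Lusztig's quantum group over $\C$ at a primitive $\ell$-th root of unity, with generators $E_i^{(r)},F_i^{(r)},K_i^{\pm1}$. The subalgebra $\su$ is generated by the $E_i,F_i,K_i^{\pm1}$. We allow any symmetrizing integers prime to $\ell$. Then our hypotheses pass to $U_\lambda$, so every statement below also applies to $U_\lambda$. All $U$-modules are finite-dimensional of type $1$. Let $L(\mu)$ and $\nabla(\mu)$ be the simple and the dual Weyl module. We use the following standard facts; see \cite{L,APW,A1,A2} and the summary in \cite{AK}.

\begin{enumerate}
\item[(Q1)] $L(\ell\lambda)=V_\lambda^{[1]}$. The space $M^{\su}$ is the largest submodule of $M$ with all weights in $\ell X$. It is the Frobenius twist of a $G$-module, and $\Hom_U(V_\lambda^{[1]},M)=\Hom_G(V_\lambda,M^{\su})$.
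\item[(Q2)] $\Delta(\mu)$ has the character of $V_\mu$. The space $\Hom_U(\Delta(\mu),M)$ consists of the vectors of weight $\mu$ in $M$ killed by all $E_i^{(r)}$, $r>0$.
\item[(Q3)] If $L(\nu)$ is a composition factor of $\Delta(\mu)$, then $\mu+\rho\in W(\nu+\rho)+\ell\Z\Phi$.
\item[(Q4)] Tensor products of tilting modules are tilting. The injective hull $I(\lambda)$ of $V_\lambda^{[1]}$ is $T(\hat\lambda)$.
\item[(Q5)] Let $\Ind$ be induction from the negative Borel part of $U$. For $\mu\in X_+$, the module $R^a\Ind\C_{w_0(\mu+\rho)-\rho}$ is $\Delta(\mu)$ if $a=N$, and zero otherwise.
\end{enumerate}

For $\kappa\in X$ and $x\in W$, put
\[
\mu(\kappa,x)=\ell\kappa+x\rho-\rho .
\]
Let $\su(\fb)$ be the negative Borel part of $\su$. The next lemma is the quantum form of \cite[2.9]{AJ}; its derivation from \cite{GK} is recalled in the Appendix.

\begin{lemm}\label{lem:borel}
The pair $(\eta,w)$ is determined by $\mu(\eta,w)$. As a $B$-module, $H^j(\su(\fb),\C_{\mu(\eta,w)})$ is $S^b(\g/\fb)\otimes\C_\eta$ if $j=2b+|w|$ with $b\geq0$, and zero otherwise.
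\end{lemm}

The functors $M\mapsto(\Ind M)^{\su}$ and $M\mapsto H^0(G/B,M^{\su(\fb)})$ are isomorphic, and their two Grothendieck spectral sequences have the same limit (\cite[Section 3]{AJ}, \cite[Section 3]{GK}). By (Q5), for $\mu\in X_+$ we obtain a spectral sequence of $G$-modules
\begin{equation}\label{eq:ss}
E_2^{a,j}=H^a\bigl(G/B,H^j(\su(\fb),\C_{w_0(\mu+\rho)-\rho})\bigr)\Longrightarrow H^{a+j-N}(\su,\Delta(\mu)).
\end{equation}

\subsection{Translation functors}\label{sec:transl}
Fix $\kappa\in X$. The weights $\mu(\kappa',x')$ with $\kappa'\in\kappa+\Z\Phi$ and $x'\in W$ form one regular linkage class. For each $i$, let $\Theta_i$ be the translation from this class onto the wall between $\mu(\kappa,1)$ and $\mu(\kappa,s_i)$, and let $\Theta_i'$ be the translation out of it. These functors are exact and biadjoint. For dominant $\nu=\mu(\kappa',x')$, they have the following properties (\cite[Section 8]{APW}, cf.\ \cite[II.7]{J}).
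\begin{enumerate}
\item[(T1)] $\Theta_iL(\nu)$ is zero if $x'\alpha_i>0$, and simple otherwise. Distinct $\nu$ give distinct simple modules.
\item[(T2)] If $\nu'=\mu(\kappa',x's_i)$ is not dominant, then $\Theta_i\Delta(\nu)=0$. Otherwise $\Theta_i\Delta(\nu)$ is a Weyl module, and $\Theta_i'\Theta_i\Delta(\nu)$ has a filtration with the two factors $\Delta(\nu)$ and $\Delta(\nu')$. The one with the larger highest weight is the submodule.
\end{enumerate}

\subsection{Truncation to a Levi subalgebra}\label{sec:levi}
Fix $\lambda\in X_+$, and put
\[
\Gamma=\lambda^\sharp+\Z\Phi_\lambda,\qquad m=(\lambda,\lambda^\sharp)=(\lambda,\hat\lambda).
\]
Let $\bar\nu$ be the restriction of a weight $\nu$ to the coroots of $\Phi_\lambda$. Restriction is injective on $\Gamma$, and it sends $\lambda^\sharp$ to $0$. For a $U$-module $M$, let $M_\Gamma$ be the sum of the weight spaces with weights in $\Gamma$. This is an exact functor to $U_\lambda$-modules. The following is the quantum version of a result of Donkin \cite[Section 1]{Do}.

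\begin{lemm}\label{lem:levi}
Let $\mu\in\Gamma\cap X_+$.
\begin{enumerate}
\item\label{l1} $\Delta(\mu)_\Gamma\simeq\Delta_\lambda(\mu)$, and likewise for dual Weyl modules.
\item\label{l2} If $(\lambda,\nu)\leq m$ for every weight $\nu$ of $M$, then truncation gives an isomorphism $\Hom_U(\Delta(\mu),M)\simeq\Hom_{U_\lambda}(\Delta_\lambda(\mu),M_\Gamma)$.
\item\label{l3} $I(\lambda)_\Gamma$ is the injective hull of the trivial $U_\lambda$-module.
\end{enumerate}
\end{lemm}
\begin{proof}
The module $\Delta(\mu)_\Gamma$ is generated over $U_\lambda$ by the highest weight vector, and it has the character of $\Delta_\lambda(\mu)$. Together with contravariant duality, this proves \eqref{l1}. If $\alpha_i\notin\Phi_\lambda$, then $(\lambda,\alpha_i)>0$, so the $E_i^{(r)}$ with $r>0$ kill $M_\Gamma$. Hence \eqref{l2} follows from (Q2).

Put $I=I(\lambda)=T(\hat\lambda)$. If $\nu\leq\hat\lambda$ is dominant and $\nu\notin\Gamma$, then $(\lambda,\nu)<m$, so $\Delta(\nu)_\Gamma=\nabla(\nu)_\Gamma=0$. Thus $I_\Gamma$ is tilting by \eqref{l1}. A Weyl filtration of $I$ can be ordered so that the factors with highest weight in $\Gamma$ form a submodule $I'$, and $I'$ is generated by $I_\Gamma$. The kernel of $\End_U(I)\to\End_{U_\lambda}(I_\Gamma)$ is therefore $\Hom_U(I/I',I)$. Counting Weyl and dual Weyl factors shows that the image has dimension $\sum_{\nu\in\Gamma}(I:\Delta(\nu))^2=\dim\End_{U_\lambda}(I_\Gamma)$. So the map is onto, and $I_\Gamma$ is indecomposable. Its highest weight is $2(\ell-1)\rho_\lambda$, and \eqref{l3} follows from (Q4) for $U_\lambda$.
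\end{proof}

\section{Proofs of main results}\label{sec:proofs}
\subsection{The Casimir operator and Theorem \ref{thm:border}}\label{sec:casimir}
Let $\kappa\in X_+$, $\eta=w_0\kappa$ and $Y=Y_\kappa$. Let $h_\eta\in\fh$ correspond to $\eta$ under the invariant form. For $\xi\in\fk$, let $\xi_Y$ be the vector field $y\mapsto\frac{d}{dt}\exp(-t\xi)y|_{t=0}$. Hermitian products are linear in the first variable, and $\langle\cdot,\cdot\rangle$ is the $L^2$-product.

\begin{lemm}\label{lem:moment}
Define $f_\xi(gP)=(\Ad(g)h_\eta,\xi)$ for $g\in K$. If $\alpha$ and $\beta$ are $\cL_\kappa$-valued forms satisfying \eqref{eq:closed}, then $\langle\xi\alpha,\beta\rangle=\langle f_\xi\alpha,\beta\rangle$.
\end{lemm}
\begin{proof}
On sections of $\cL_\kappa$, the difference of the operators $\xi$ and $D_{\xi_Y}$ is multiplication by a function. This function depends linearly and $K$-equivariantly on $\xi$. At the base point it is a linear form on $\fk$ invariant under the maximal torus. On $\mathfrak{t}$ it equals $\eta$, because $\xi_Y$ vanishes at the base point for $\xi\in\mathfrak{t}$. So the function is $f_\xi$. Together with Cartan's formula for scalar forms, this gives
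\[
\xi\alpha=D(\xi_Y\lrcorner\,\alpha)+\xi_Y\lrcorner\,D\alpha+f_\xi\alpha .
\]
The second term is zero, and the first is orthogonal to $\beta$ since $D^*\beta=0$.
\end{proof}

\begin{prop}\label{prop:casimir}
If $V_\lambda$ occurs in $\cH(\kappa)$, then $(\lambda,\lambda+2\rho)\leq(\lambda,\kappa)$.
\end{prop}
\begin{proof}
Realize $V_\lambda$ as a space of harmonic forms, with orthonormal basis $\psi_1,\dots,\psi_d$. Let $\{\xi_a\}$ be a basis of $\fk$ with $(\xi_a,\xi_b)=-\delta_{ab}$. The $\xi_a$ act by skew-Hermitian operators, and $-\sum_a\xi_a^2$ acts on $V_\lambda$ by $(\lambda,\lambda+2\rho)$. The forms $\xi_a\psi_j$ lie in $V_\lambda$, so they satisfy \eqref{eq:closed}. By Lemma \ref{lem:moment},
\begin{equation}\label{eq:cas}
d\,(\lambda,\lambda+2\rho)=\sum_{a,j}\langle\xi_a\psi_j,\xi_a\psi_j\rangle
=\sum_{a,j}\langle f_{\xi_a}\psi_j,\xi_a\psi_j\rangle
=\int_Y\sum_j\langle\psi_j(y),(A_y\psi_j)(y)\rangle_y\,dy,
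\end{equation}
where $A_y=\sum_a\overline{f_{\xi_a}(y)}\,\xi_a$. The functions $f_\xi$ are purely imaginary. So for $y=gP$ with $g\in K$ we have
\[
A_y=-\sum_a(\Ad(g)h_\eta,\xi_a)\,\xi_a=\Ad(g)h_\eta .
\]
This element acts on $V_\lambda$ by a Hermitian operator. Its eigenvalues are the $(\eta,\nu)$ for the weights $\nu$ of $V_\lambda$. Since $\eta\in W\kappa$, they are at most $(\kappa,\lambda)$.

For fixed $y$, the integrand of \eqref{eq:cas} and the sum $\sum_j|\psi_j(y)|^2$ do not depend on the choice of the orthonormal basis. Computing in an eigenbasis of $A_y$, we see that the integrand is at most $(\kappa,\lambda)\sum_j|\psi_j(y)|^2$. The integral of this function is $d\,(\kappa,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:border}]
By Lemma \ref{lem:bott}, $\lambda+2\rho-\kappa=\sum_ic_i\alpha_i$ with $c_i\in\Z_{\geq0}$. By Proposition \ref{prop:casimir}, $\sum_ic_i(\lambda,\alpha_i)\leq0$. Hence $c_i=0$ whenever $(\lambda,\alpha_i)>0$.
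\end{proof}

\subsection{From Weyl modules to Dolbeault cohomology}\label{sec:dolb}
\begin{lemm}\label{lem:dom}
The weight $\mu(\kappa,x)$ is dominant if and only if $\kappa\in X_+$ and $x^{-1}\Phi_\kappa^+\subseteq\Phi^+$. In this case $|x|\leq n_\kappa$, with equality if and only if $\mu(\kappa,x)=\ell\kappa-\sigma_\kappa$.
\end{lemm}
\begin{proof}
We have $0<|\langle x\rho,\alpha_i^\vee\rangle|<\ell$. So $\langle\ell\kappa+x\rho,\alpha_i^\vee\rangle$ is positive exactly when $\langle\kappa,\alpha_i^\vee\rangle>0$, or $\langle\kappa,\alpha_i^\vee\rangle=0$ and $x^{-1}\alpha_i>0$. This is the first assertion. The set $\{\beta>0\mid x^{-1}\beta<0\}$ has $|x|$ elements and sum $\rho-x\rho$. It is contained in $\Phi^+\setminus\Phi_\kappa$, which gives the second assertion.
\end{proof}

\begin{prop}\label{prop:dolb}
Let $\mu\in X_+$ and $\Delta(\mu)^{\su}\neq0$. Then $\mu=\ell\kappa-\sigma_\kappa$ for some $\kappa\in X_+$, and the $G$-module $\Delta(\mu)^{\su}$ is a subquotient of $\cH(\kappa)$.
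\end{prop}
\begin{proof}
By (Q1) and (Q3), $\mu=\mu(\kappa,x)$ for some $\kappa$ and $x$. Then
\[
w_0(\mu+\rho)-\rho=\mu(w_0\kappa,w_0x),\qquad|w_0x|=N-|x|.
\]
By Lemma \ref{lem:borel}, the nonzero terms of \eqref{eq:ss} have $j=2b+N-|x|$. The condition $a+j=N$ becomes $a+2b=|x|$. Hence $\Delta(\mu)^{\su}$ is a subquotient of
\[
\bigoplus_{a+2b=|x|}H^a(G/B,S^b\cT\otimes\cO(w_0\kappa)).
\]
By Lemma \ref{lem:dom}, $\kappa$ is dominant and $|x|\leq n_\kappa$. Lemma \ref{lem:koszul} forces $|x|=n_\kappa$, and both assertions follow.
\end{proof}

\subsection{The invariants as a joint kernel}\label{sec:kernel}
Let $\kappa\in X_+$ and $\mu=\ell\kappa-\sigma_\kappa$. Then $\mu=\mu(\kappa,x)$, where $x$ is the product of the longest elements of $W_\kappa$ and $W$. Put
\[
\mathcal{N}(\mu)=\{\mu(\kappa,x')\mid x'\neq x\}\cap X_+ .
\]

\begin{lemm}\label{lem:kernel}
The submodule $\Delta(\mu)^{\su}$ is the joint kernel of all homomorphisms $\Delta(\mu)\to\Delta(\mu')$ with $\mu'\in\mathcal{N}(\mu)$.
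\end{lemm}
\begin{proof}
By Proposition \ref{prop:dolb} and the uniqueness in Lemma \ref{lem:borel}, $\Delta(\mu')^{\su}=0$ for $\mu'\in\mathcal{N}(\mu)$. So $\Delta(\mu)^{\su}$ lies in the joint kernel, which we call $Z$.

Consider the adjunction map $\epsilon_i\colon\Delta(\mu)\to\Theta_i'\Theta_i\Delta(\mu)$. We claim that it kills $Z$. By (T2), we may assume that $\mu'=\mu(\kappa,xs_i)$ is dominant. Then $|xs_i|<|x|$ by Lemma \ref{lem:dom}, so $\mu'>\mu$ and we have an exact sequence
\[
0\to\Delta(\mu')\to\Theta_i'\Theta_i\Delta(\mu)\to\Delta(\mu)\to0 .
\]
For a simple module $L$, we have $\Hom(\Theta_i'\Theta_i\Delta(\mu),L)=\Hom(\Theta_i\Delta(\mu),\Theta_iL)$. By (T1) and (T2), the middle term therefore has simple head, and the sequence does not split. As $\End_U(\Delta(\mu))=\C$, the image of $\epsilon_i$ lies in $\Delta(\mu')$. This proves the claim.

Under adjunction, $\epsilon_i|_Z$ corresponds to the inclusion $\Theta_iZ\to\Theta_i\Delta(\mu)$. Hence $\Theta_iZ=0$ for all $i$. By (T1), every composition factor $L(\mu(\kappa',x'))$ of $Z$ has $x'=1$, so it is $L(\ell\kappa')$. By (Q1), $Z\subseteq\Delta(\mu)^{\su}$.
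\end{proof}

The functor $\Hom_U(-,I(\lambda))$ is exact, and its dimension is the composition multiplicity of $V_\lambda^{[1]}$. Therefore Lemma \ref{lem:kernel} gives
\begin{equation}\label{eq:coker}
\dim\Hom_G(V_\lambda,\Delta(\mu)^{\su})=\dim\bigl(\Hom_U(\Delta(\mu),I(\lambda))/R\bigr),
\end{equation}
where $R$ is spanned by the maps that factor through some $\Delta(\mu')$ with $\mu'\in\mathcal{N}(\mu)$.

\subsection{Proof of the Main Theorem}\label{sec:main}
We fix $\lambda\in X_+$ and use the notation of Section \ref{sec:levi}.

\begin{lemm}\label{lem:kappa}
Let $\delta\in\Z_{\geq0}\Phi_\lambda^+$ and $\kappa=\lambda+2\rho-\delta$, and assume that $\bar\kappa$ is dominant. Then $\kappa\in X_+$, $\Phi_\kappa\subseteq\Phi_\lambda$, and $\ell\kappa-\sigma_\kappa\in\Gamma$. The restriction of $\ell\kappa-\sigma_\kappa$ is $\ell\bar\kappa-\sigma_{\bar\kappa}$, where $\sigma_{\bar\kappa}$ is taken in $\Phi_\lambda$.
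\end{lemm}
\begin{proof}
For $\alpha_i\notin\Phi_\lambda$ we have $\langle\delta,\alpha_i^\vee\rangle\leq0$, so $\langle\kappa,\alpha_i^\vee\rangle>0$. This gives the first two assertions. The others follow from
\[
\ell\kappa-\sigma_\kappa-\lambda^\sharp=-\ell\delta+2\rho_\kappa+2(\ell-1)\rho_\lambda,\qquad\sigma_{\bar\kappa}=2\rho_\lambda-2\rho_\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem \eqref{m2}]
Suppose that $V_\lambda$ occurs in $\Delta(\mu)^{\su}$. By Proposition \ref{prop:dolb} and Theorem \ref{thm:border},
\begin{equation}\label{eq:form}
\mu=\ell\kappa-\sigma_\kappa\quad\text{with}\quad\kappa=\lambda+2\rho-\delta\in X_+,\quad\delta\in\Z_{\geq0}\Phi_\lambda^+ .
\end{equation}
By Lemma \ref{lem:kappa}, $\mu-\lambda^\sharp\in\Z\Phi_\lambda$. This element is dominant for $\Phi_\lambda$, so $\mu\geq\lambda^\sharp$. Moreover, the inclusion $V_\lambda^{[1]}\to I(\lambda)$ extends to a nonzero map $\Delta(\mu)\to I(\lambda)=T(\hat\lambda)$. So $\mu\leq\hat\lambda$.
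\end{proof}

\begin{lemm}\label{lem:dim}
For $\mu\in\Gamma\cap X_+$, we have
\[
\dim\Hom_G(V_\lambda,\Delta(\mu)^{\su})=\dim\Hom_{U_\lambda}(\C,\Delta_\lambda(\mu)).
\]
\end{lemm}
\begin{proof}
We first show that $\mu$ has the form \eqref{eq:form} unless both sides vanish. For the left side this was just proved. Suppose that the right side is nonzero. Apply \eqref{eq:form} to $U_\lambda$ and the trivial representation. It gives $\bar\mu=\ell\kappa'-\sigma_{\kappa'}$, where $\kappa'=2\rho_\lambda-\delta$ is dominant for $\Phi_\lambda$ and $\delta\in\Z_{\geq0}\Phi^+_\lambda$. Put $\kappa=\lambda+2\rho-\delta$, so that $\bar\kappa=\kappa'$. By Lemma \ref{lem:kappa}, $\ell\kappa-\sigma_\kappa$ lies in $\Gamma$ and has the same restriction as $\mu$. So it equals $\mu$.

Now assume \eqref{eq:form}, and write $\mu=\mu(\kappa,x)$. We compare \eqref{eq:coker} for $(U,\lambda,\mu)$ with \eqref{eq:coker} for $(U_\lambda,0,\bar\mu)$. Since $\Phi_\kappa\subseteq\Phi_\lambda$, the weight $x\rho=2\rho_\kappa-\rho$ lies in $W_\lambda(-\rho)$. This is the set of points of $W\rho$ at which $(\lambda,\cdot)$ is minimal.

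Let $\mu'=\mu(\kappa,x')\in\mathcal{N}(\mu)$. If $x'\notin W_\lambda x$, then $(\lambda,\mu')>(\lambda,\mu)=m$. So $\mu'$ is not a weight of $I(\lambda)$, and it contributes nothing to $R$.

If $x'\in W_\lambda x$, then $\mu(\kappa,x')\in\Gamma$. As $x'$ runs over $W_\lambda x$, its restriction runs once over the weights $\ell\bar\kappa+w\rho_\lambda-\rho_\lambda$ with $w\in W_\lambda$. By Lemma \ref{lem:dom} and $\Phi_\kappa\subseteq\Phi_\lambda$, the weight $\mu(\kappa,x')$ is dominant if and only if its restriction is. So restriction is a bijection from $\mathcal{N}(\mu)\cap\Gamma$ onto the set $\mathcal{N}(\bar\mu)$ for $U_\lambda$.

For $\mu'\in\mathcal{N}(\mu)\cap\Gamma$, Lemma \ref{lem:levi} identifies the spaces
\[
\Hom_U(\Delta(\mu),I(\lambda)),\quad\Hom_U(\Delta(\mu),\Delta(\mu')),\quad\Hom_U(\Delta(\mu'),I(\lambda))
\]
with the corresponding spaces for $U_\lambda$, in which $I(\lambda)$ is replaced by the injective hull of $\C$. These identifications come from one functor, so they respect composition. Hence the two quotients in \eqref{eq:coker} are isomorphic.
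\end{proof}

\begin{proof}[Proof of the Main Theorem \eqref{m1}, \eqref{m3}]
The module $\Delta_\lambda(\lambda^\sharp)$ is trivial. So Lemma \ref{lem:dim} for $\mu=\lambda^\sharp$ gives \eqref{m1}, and Lemma \ref{lem:levi} gives the first isomorphism in \eqref{m3}. By Lemma \ref{lem:dim}, it remains to show that $\varphi\circ\iota_\lambda\neq0$ for every nonzero $\varphi\colon\Delta(\lambda^\sharp)\to\Delta(\mu)$.

The truncation of $\varphi$ is an embedding $\C\to\Delta_\lambda(\mu)$. By Lemma \ref{lem:levi} \eqref{l3}, the inclusion $\C\to I(\lambda)_\Gamma$ extends along it. By Lemma \ref{lem:levi} \eqref{l2}, the extension is the truncation of a map $g\colon\Delta(\mu)\to I(\lambda)$. Then $g\circ\varphi$ is a nonzero element of
\[
\Hom_U(\Delta(\lambda^\sharp),I(\lambda))\simeq\Hom_{U_\lambda}(\C,I(\lambda)_\Gamma)=\C .
\]
As $I(\lambda)$ is injective, composition with $\iota_\lambda$ maps this line onto the nonzero space $\Hom_U(V_\lambda^{[1]},I(\lambda))$. Therefore $g\circ\varphi\circ\iota_\lambda\neq0$.
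\end{proof}

\begin{rmk}
For $\mathfrak{sl}_2$, the trivial module embeds in $\Delta(j)$ exactly for $j=0$ and $j=2\ell-2$. So for $\g=\mathfrak{sl}_3$ and $\lambda=c\,\omega_1$ with $c>0$, the module $V_\lambda$ occurs in the invariants of exactly two Weyl modules. Their highest weights are $(\ell c+3\ell-3)\omega_1$ and $\hat\lambda$.
\end{rmk}

\subsection{Proofs of Theorems \ref{thm:tilt} and \ref{thm:chain}}\label{sec:cons}
\begin{proof}[Proof of Theorem \ref{thm:tilt}]
The inequality follows from the Main Theorem, because $\Hom_U(V_\lambda^{[1]},-)$ is left exact. If its right side is nonzero, then $M$ has a factor $\Delta(\mu)$ with $\mu\geq\lambda^\sharp$. The dominant weight $\lambda^\sharp$ is then a weight of $\Delta(\mu)$ by (Q2). For $M=T(\lambda^\sharp)$ the right side is $1$, and $V_\lambda^{[1]}\subseteq\Delta(\lambda^\sharp)\subseteq T(\lambda^\sharp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
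We have $\End_{\su}(V^{\otimes k})\simeq M_k^{\su}$ for the tilting module $M_k=V^{\otimes k}\otimes(V^*)^{\otimes k}$, and $\lambda^\sharp=(m_1,\dots,m_n)$. A weight of $M_k$ with coordinate sum zero has integer coordinates, and the sum of their absolute values is at most $2k$. So the condition is necessary by Theorem \ref{thm:tilt}.

Conversely, assume the condition and put $r=\frac12\sum_i|m_i|\leq k$. The positive $m_i$ form a partition of $r$; let $a_1,a_2,\dots$ be its column lengths. Let $b_1,b_2,\dots$ be those of the partition formed by the absolute values of the negative $m_i$. The tensor product of quantum exterior powers
\[
M=\bigotimes_j\Lambda^{a_j}V\otimes\bigotimes_j(\Lambda^{b_j}V)^*
\]
is a tilting module with highest weight $\lambda^\sharp$. So it contains $\Delta(\lambda^\sharp)$, and hence $V_\lambda^{[1]}$. The quantum integers $[1],\dots,[n]$ are nonzero, since $\ell$ is odd and $\ell>n$. Thus $\Lambda^aV$ is a direct summand of $V^{\otimes a}$ for $a\leq n$, and $\C$ is a direct summand of $V\otimes V^*$. It follows that $M$ is a summand of $M_r$, and that $M_r$ is a summand of $M_k$.
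\end{proof}

We close with the natural extension of the Main Theorem \eqref{m3} to tilting modules, which we have not been able to prove.

\begin{ques}\label{ques}
Let $T$ be a tilting module and $\lambda\in X_+$. Does every homomorphism $V_\lambda^{[1]}\to T$ extend along $\iota_\lambda$ to $\Delta(\lambda^\sharp)$?
\end{ques}

\begin{rmk}
The proof of Proposition \ref{prop:casimir} uses the positivity of Hermitian forms. It gives no information on Frobenius kernels in positive characteristic.
\end{rmk}

\appendix
\section{A proof of Lemma \ref{lem:borel}}
Let $h$ be the largest Coxeter number of a simple factor, so that $\ell>h$.

\begin{lemm}\label{lem:cong}
If a weight $\nu$ of $V_\rho$ is congruent to $w\rho$ modulo $\ell X$, then $\nu=w\rho$.
\end{lemm}
\begin{proof}
We may assume $w=1$. For a positive root $\beta$ we have $0<\langle\rho,\beta^\vee\rangle<h$, so $\langle\nu,\beta^\vee\rangle$ is not divisible by $\ell$. Thus $\nu$ is a regular weight of $V_\rho$, and $\nu=y\rho$ for some $y\in W$. If $y\neq1$, choose $i$ with $y^{-1}\alpha_i<0$. Then $-h\leq\langle y\rho-\rho,\alpha_i^\vee\rangle\leq-2$, which contradicts the congruence.
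\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:borel}]
The uniqueness of $(\eta,w)$ follows from Lemma \ref{lem:cong}.

We use the following results of \cite[Section 2]{GK}. The negative nilpotent part of $\su$ has a filtration whose associated graded algebra has cohomology $\Lambda\otimes S(\fn^*)^{[1]}$. Here $\Lambda$ is a quantum exterior algebra on classes of degree $1$ whose weights are the positive roots, and $\fn^*$ lies in degree $2$. Moreover, $H^\bullet(\su(\fb),\C)\simeq S(\fn^*)$ as $B$-algebras.

Put $\chi=\mu(\eta,w)$. Taking invariants of the $K_i$ is exact, and it selects the weights in $\ell X$. So the filtration gives a spectral sequence converging to $H^\bullet(\su(\fb),\C_\chi)$, which is a module over the one for $\chi=0$. Its first page is $S(\fn^*)$ tensored with the part of $\Lambda\otimes\C_\chi$ with weights in $\ell X$.

A weight $\gamma$ of $\Lambda$ satisfies $\gamma+\chi\in\ell X$ if and only if $\rho-\gamma\equiv w\rho$ modulo $\ell X$. By Lemma \ref{lem:cong}, this means $\gamma=\rho-w\rho$. This weight occurs once in $\Lambda$, in degree $|w|$, and $\gamma+\chi=\ell\eta$. So the first page lies in degrees of one parity, and the spectral sequence degenerates.

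Hence $H^\bullet(\su(\fb),\C_\chi)$ is free of rank one over $S(\fn^*)$, generated by its component of degree $|w|$. This component is a one-dimensional $B$-module of weight $\eta$. The multiplication is $B$-equivariant and $\fn^*\simeq\g/\fb$, which proves the lemma.
\end{proof}

\end{document}
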